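\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\M}{\mathbf M}
\newcommand{\p}{\partial}
\newcommand{\tG}{\widetilde G}
\newcommand{\dH}{\mathbf{d_H}}

\title[Stable recovery of algebraic domains]{A short proof of the stable recovery of algebraic domains from generalized polarization tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari, Putinar, Steenkamp and Triki gave a H\"older estimate for a smooth planar algebraic domain in terms of finitely many of its generalized polarization tensors. We give a new proof, based on one interpolation inequality. For connected boundaries through the origin, which is the case their argument treats, the inequality yields the estimate in a few lines, with exponent $1/3$. Their statement also allows boundaries with several components. We prove it in that generality, with any exponent below $1/3$.
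\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a bounded inclusion $G\subset\R^2$ of constant conductivity $k>0$, $k\neq1$, in a background of conductivity one. A harmonic potential $H$ applied at infinity produces the solution $u$ of
\[
\nabla\cdot\big(1+(k-1)\chi_G\big)\nabla u=0\ \text{ in }\R^2,\qquad u(x)-H(x)=O(|x|^{-1})\ \text{ as }|x|\to\infty .
\]
The multipole expansion of $u-H$ is governed by the generalized polarization tensors (GPTs) $\M_{\alpha\beta}(\lambda,G)$, where $\lambda=\frac{k+1}{2(k-1)}$ is the contrast. Taken all together, these tensors determine the inclusion \cite{AK}.

If $\p G$ lies on an algebraic curve of degree $d$, finitely many tensors already carry much information. Following work of Lasserre and Putinar on moments \cite{LP}, Ammari, Putinar, Steenkamp and Triki recovered the equation of the curve from the GPTs with $|\alpha|\le 2d$ and $|\beta|\le d$ \cite{APST1}. For smooth boundaries they then gave a H\"older stability estimate \cite[Theorem~3.2]{APST2}. The aim of this note is to prove that estimate more simply, and with an explicit exponent.

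The proof in \cite{APST2} first treats $\lambda=\infty$, by trapping a Hamiltonian orbit in a tubular neighborhood. It then passes to finite $\lambda$ by harmonic measure, at a cost in the exponent. We keep two ideas from \cite{APST1,APST2}: continuation in $1/\lambda$, and testing against the product of the two defining polynomials. Our change is to continue a single scalar function, made entire by Fredholm determinants, and to bound it by the $L^2$ norms of the test polynomials on the boundary. The quantity to be estimated then appears on both sides of the inequality and is absorbed. Nothing is lost in the exponent, the constants are uniform, and the intermediate value theorem does the geometric work.

The argument of \cite{APST2} describes each boundary as one closed orbit through the origin (see the proof of Lemma~3.5 there). The statement allows more. For example, the irreducible quartic
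\[
g(x)=x_1(x_1-1)(x_1-2)(x_1-3)+x_2^2
\]
has two ovals. The inside of the first and the inside of both are admissible domains with the same polynomial, so no comparison of defining polynomials can tell them apart. We know of no earlier proof covering such pairs, and we supply one. It uses a count of interlacing zeros and poles, an idea taken from the theory of separating real curves \cite{KS,Or}. It also uses the sign argument of the Markov moment problem \cite{KN}, which is made quantitative for sublevel sets of a polynomial in \cite{Pu}. The passage from polarization data to area moments appears, for complete data, in \cite{AC}. We mention that C\^arstea \cite{Ca} derives H\"older stability from uniqueness for analytic inverse problems, with an unspecified exponent, by the \L ojasiewicz inequality. That inequality is not needed here.

Section~2 describes the class of domains. Section~3 states the main result, Theorem~\ref{main}, and proves it for connected boundaries with a common point. These two sections replace the whole argument of \cite{APST2}. Section~4 is needed only for the remaining pairs of domains.

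\section{Real algebraic domains}

We write $\R_n[x]$ for the real polynomials of degree at most $n$ in $x=(x_1,x_2)$, and $\|\mathbf p\|$ for the Euclidean norm of the coefficients of $p$. An \emph{oval} of a polynomial $g$ is a compact connected component of $\{g=0\}\subset\R^2$ on which $\nabla g\ne0$. It is a smooth Jordan curve, and it can exist only if $\deg g\geq2$. Fix an integer $d\ge2$ and constants $R,M_0,\kappa>0$, and let $B_R=B_R(0)$.

\begin{definition}
The class $\mathcal A$ consists of the nonempty open sets $G\subset B_R$ with $G=\operatorname{int}\overline G$ for which some $g\in\R_d[x]$ satisfies
\begin{equation}\label{class}
g(0)=0,\qquad \|\mathbf g\|\le M_0,\qquad g=0\ \text{ and }\ |\nabla g|\ge\kappa\ \text{ on }\p G .
\end{equation}
\end{definition}

The class $\mathcal G_0^*$ of \cite{APST2} is the part of $\mathcal A$ in which $g$ has degree exactly $d$ and is the normalized generator of the ideal of $\p G$. We do not use these extra conditions.

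Let $M$ bound the gradient and the Hessian on $\overline{B_R}$ of every $g\in\R_d[x]$ with $\|\mathbf g\|\le M_0$, and put $r=\kappa/M$. We denote by $b_G$ the signed distance to $\p G$, negative in $G$, and by $\nu$ the outward unit normal to the boundary under consideration.

\begin{lemma}\label{geom}
Let $G\in\mathcal A$, with $g$ as in \eqref{class}.
\begin{enumerate}
\item[(i)] $\p G$ is a finite union of ovals of $g$, with $G$ on one side of each. Its length is at most $4dR$.
\item[(ii)] For $x,y\in\p G$ we have $|\langle x-y,\nu(y)\rangle|\le|x-y|^2/(2r)$. The open disk $B_r(y-r\nu(y))$ lies in $G$, and $B_r(y+r\nu(y))$ lies outside $\overline G$.
\item[(iii)] If $x\in\overline{B_R}$ and $|b_G(x)|\le r$, then $|g(x)|\ge\frac\kappa2|b_G(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $y\in\p G$ the set $\{g=0\}$ is a smooth arc. Each of its two sides lies in $G$ or outside $\overline G$. Since $y\in\p G$ and $G=\operatorname{int}\overline G$, exactly one side lies in $G$. So the compact set $\p G$ is open in $\{g=0\}$, and is a finite union of ovals. A line contained in $\{g=0\}$ meets no oval, so every line meets $\p G$ at most $d$ times. Hence $\int_{\p G}(|dx_1|+|dx_2|)\le4dR$.

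For $y\in\p G$ and $x\in\overline{B_R}$, Taylor's formula gives
\[
|g(x)-\langle\nabla g(y),x-y\rangle|\le\tfrac M2|x-y|^2 .
\]
Taking $x\in\p G$ gives the inequality in (ii), which says that the two disks miss $\p G$. Taking for $y$ a point of $\p G$ nearest to $x$ gives (iii).
\end{proof}

\section{Stability estimates}

For $G\in\mathcal A$, let $\mathcal K_G^*$ be the Neumann--Poincar\'e operator on $L^2(\p G)$. Its kernel
\[
\frac{\langle x-y,\nu(x)\rangle}{2\pi|x-y|^2}
\]
is continuous because $\p G$ is smooth, and is bounded by $1/(4\pi r)$ by Lemma~\ref{geom}(ii). For $|\lambda|>1/2$ the operator $\lambda I-\mathcal K^*_G$ is invertible, and the GPTs are defined by \cite{AK}
\[
\M_{\alpha\beta}(\lambda,G)=\int_{\p G}y^\beta\,(\lambda I-\mathcal K_G^*)^{-1}[\p_\nu x^\alpha](y)\,d\sigma(y).
\]
Given $G,\tG\in\mathcal A$, with polynomials $g,\tilde g$, we set
\[
\varepsilon(\lambda)=\Big(\sum_{|\alpha|\le2d,\ 0<|\beta|\le d}\big|\M_{\alpha\beta}(\lambda,G)-\M_{\alpha\beta}(\lambda,\tG)\big|^2\Big)^{1/2}.
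\]
The Hausdorff distance is denoted by $\dH$.

\begin{theorem}\label{main}
Let $\lambda_0\in\R$ and $\delta>0$ satisfy $|\lambda_0|-\delta>1/2$, and let $0<\eta<1/3$. There is a constant $C=C(\lambda_0,\delta,\eta,d,R,M_0,\kappa)$ with the following property. For all $G,\tG\in\mathcal A$ there is $\lambda^*\in(\lambda_0-\delta,\lambda_0+\delta)$ such that
\begin{equation}\label{stab}
\dH(\p G,\p\tG)\le C\,\varepsilon(\lambda^*)^\eta .
\end{equation}
If $\p G$ and $\p\tG$ are connected and have a common point, one may take $\eta=1/3$.
\end{theorem}

This contains \cite[Theorem~3.2]{APST2}, which asserts \eqref{stab} on $\mathcal G_0^*$, when $\varepsilon(\lambda^*)<1$, for some $\eta=\eta(\lambda_0,\delta,\mathcal G_0^*)\in(0,1)$. There, as here, $\lambda^*$ may depend on the two domains, while $C$ and $\eta$ may not.

From now on $\lambda^*$ is a maximum point of the continuous function $\varepsilon(\lambda)$ on the interval $\Lambda=[\lambda_0-\delta/2,\lambda_0+\delta/2]$, and $\varepsilon=\varepsilon(\lambda^*)$. Unless stated otherwise, constants $C$ do not depend on the domains. The tensors enter the proof only through the next inequality.

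\begin{proposition}\label{transfer}
Let $0<\theta<1$. For $p\in\R_d[x]$ with $p(0)=0$ and $q\in\R_{2d}[x]$, put
\[
S=\|p\|_{L^2(\p G)}\|\p_\nu q\|_{L^2(\p G)}+\|p\|_{L^2(\p\tG)}\|\p_\nu q\|_{L^2(\p\tG)} .
\]
Then, with $C$ independent of $p$ and $q$,
\begin{equation}\label{interp}
\Big|\int_{\p G}p\,\p_\nu q\,d\sigma-\int_{\p\tG}p\,\p_\nu q\,d\sigma\Big|\le C\big(\varepsilon\,\|\mathbf p\|\,\|\mathbf q\|\big)^\theta S^{1-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
We use Fredholm's solution formula \cite{Fr}. Let $K$ be an integral operator on a finite union of smooth closed curves of total length at most $L$, with a continuous kernel bounded by $A$. Then there are an entire function $D$ and an entire function $N$, with values in the bounded operators on $L^2$, such that
\[
D(0)=1,\qquad (I-\mu K)N(\mu)=D(\mu)I,\qquad \sup_{|\mu|\le\rho}\big(|D(\mu)|+\|N(\mu)\|\big)\le C(A,L,\rho).
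\]
(The bound is Hadamard's inequality applied termwise to Fredholm's series.) By Lemma~\ref{geom}, the same $A$ and $L$ serve for all of $\mathcal A$. Let $D,N$ correspond to $\mathcal K^*_G$ and $\widetilde D,\widetilde N$ to $\mathcal K^*_{\tG}$, and define the entire function
\[
f(\mu)=\widetilde D(\mu)\int_{\p G}p\,N(\mu)[\p_\nu q]\,d\sigma-D(\mu)\int_{\p\tG}p\,\widetilde N(\mu)[\p_\nu q]\,d\sigma .
\]
The left side of \eqref{interp} is $|f(0)|$, and $|f(\mu)|\le C_\rho S$ for $|\mu|\le\rho$. For $\lambda\in\Lambda$,
\[
f(1/\lambda)=\lambda\,(D\widetilde D)(1/\lambda)\sum_{\alpha,\beta}q_\alpha p_\beta\big(\M_{\alpha\beta}(\lambda,G)-\M_{\alpha\beta}(\lambda,\tG)\big).
\]
So $|f|\le C\varepsilon\|\mathbf p\|\|\mathbf q\|$ on the segment $\{1/\lambda:\lambda\in\Lambda\}=[a-2c,a+2c]$. The map $\varphi(\zeta)=a+c(\zeta+\zeta^{-1})$ sends the unit circle onto this segment, and it vanishes at some $\zeta_0$ with $|\zeta_0|>1$. The three circles theorem for $f\circ\varphi$, with radii $1$, $|\zeta_0|$ and $|\zeta_0|^{1/(1-\theta)}$, gives \eqref{interp}.
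\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for connected boundaries with a common point]
Take $p=\tilde g$, $q=g\tilde g$ and $\theta=1/2$. On $\p\tG$ we have $p=0$. On $\p G$ we have $\p_\nu q=\tilde g\,\p_\nu g$, where $\p_\nu g$ has one sign and $\kappa\le|\p_\nu g|\le M$. With $Q=\|\tilde g\|^2_{L^2(\p G)}$, inequality \eqref{interp} gives $\kappa Q\le C(\varepsilon Q)^{1/2}$. Hence $Q\le C\varepsilon$.

Let $T=\max_{\p G}|b_{\tG}|$ and $t=\min(T,r)$. The function $|b_{\tG}|$ is $1$-Lipschitz and vanishes somewhere on the connected curve $\p G$. So it lies between $t/2$ and $t$ on an arc of length at least $t/2$. On this arc $|\tilde g|\ge\kappa t/4$, by Lemma~\ref{geom}(iii). Therefore
\[
\kappa^2t^3/32\le Q\le C\varepsilon .
\]
Since $T\le2R$, we have $T\le Ct\le C\varepsilon^{1/3}$. Exchanging $G$ and $\tG$ gives \eqref{stab} with $\eta=1/3$.
\end{proof}

\section{Uniqueness and stability for general boundaries}

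In general the sign of $\p_\nu g$ can change from one oval to another, and we must also find which ovals of $g$ belong to $\p G$. We do both by means of area moments. Put
\[
\mathbf m(G,\tG)=\max_{|\gamma|\le3d-3}\Big|\int_Gx^\gamma\,dx-\int_{\tG}x^\gamma\,dx\Big| .
\]

\subsection{Uniqueness}

\begin{theorem}\label{unique}
If $G,\tG\in\mathcal A$ and $\mathbf m(G,\tG)=0$, then $G=\tG$.
\end{theorem}

The proof rests on the following lemma, which says that different ovals cannot cancel one another.

\begin{lemma}\label{signs}
Let $g\in\R_d[x]$. Let $\tau$ be a finite real measure on a finite union of ovals of $g$, which is nonnegative or nonpositive on each oval.
\begin{enumerate}
\item[(a)] If $\int h\,d\tau=0$ for all $h\in\R_{d-2}[x]$, then $\tau=0$.
\item[(b)] If $p\in\R_d[x]$ and $\int hp\,\nabla g\,d\tau=0$ for all $h\in\R_{2d-2}[x]$, then $p\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
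Put $p=1$ in case (a), and suppose that $p\tau\ne0$. The mean of a bounded Borel map into $\R^N$ with respect to a probability measure is a finite convex combination of its values (see \cite{BT}). Apply this to the integrands, multiplied by the sign of $\tau$, and to the normalized restriction of $|\tau|$ to $\{p\neq0\}$. We may thus assume that $\tau=\sum_{j=1}^nc_j\delta_{a_j}$, where $n\geq1$, the points $a_j$ are distinct, $c_jp(a_j)\ne0$, and the $c_j$ have one sign on each oval.

\emph{Counting zeros.} Let $X$ be the irreducible component of $\{g=0\}\subset\CC^2$ through $a_1$. An oval is a connected set of nonsingular points, so it lies in $X$ if it meets $X$. Let $\ell\ge1$ be the number of points $a_j$ on $X$. They cut the ovals containing them into $\ell$ open arcs. A nonzero rational function on $X$ has as many zeros as poles on the compact Riemann surface of $X$. Consequently:
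\begin{itemize}
\item[$(*)$] If a rational function on $X$ has no poles except simple ones at the $a_j$, tends to $0$ at infinity, and has a zero on each of the $\ell$ arcs, then it vanishes identically.
\end{itemize}

\emph{A Cauchy kernel.} Write $g(z)-g(w)=A_1(z,w)(z_1-w_1)+A_2(z,w)(z_2-w_2)$, where $A_i(z,w)=\int_0^1\p_ig(w+s(z-w))\,ds$ has total degree at most $d-1$. For $z\in X$ and $w=a_j$, set
\[
E_j(z)=\frac{A_2(z,w)}{z_1-w_1}=-\frac{A_1(z,w)}{z_2-w_2},
\]
using at each $z\ne a_j$ an expression whose denominator is not zero. Then $E_j$ is regular on $X\setminus\{a_j\}$ and real on the arcs. Parametrize the ovals by the time $t$ of the flow $\dot z=(\p_2g,-\p_1g)$. If $a_j\in X$ corresponds to $t=0$, then $E_j=1/t+O(1)$ there. Moreover, for real numbers $s_j$,
\begin{equation}\label{decay}
\sum_js_jh(a_j)=0\ \text{ for all }h\in\R_k[x]\quad\Longrightarrow\quad\sum_js_jE_j(z)=O(|z|^{d-k-3})
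\end{equation}
as $z\to\infty$ on $X$. Indeed, suppose $|z_1|\ge|z_2|$, the other case being symmetric. The function $w\mapsto A_2(z,w)/(z_1-w_1)$ is holomorphic and $O(|z|^{d-2})$ for $|w_1|,|w_2|\le|z_1|/2$. By Cauchy's estimates it differs at each $a_j$ by $O(|z|^{d-k-3})$ from its Taylor polynomial of degree $k$ at $w=0$. That polynomial contributes nothing to the sum.

\emph{Case} (a). The function $F=\sum_jc_jE_j$ tends to $0$ at infinity, by \eqref{decay}. It behaves like $c_j/t$ at $a_j\in X$, so it has opposite signs near the two ends of each arc, and a zero in between. By $(*)$, $F=0$. This is absurd, since $F$ has a pole at $a_1$.

\emph{Case} (b). The vector function $V=\sum_jc_jp(a_j)E_j\,\nabla g(a_j)$ is $O(|z|^{-d-1})$, by \eqref{decay}. The function $\det(V,\nabla g)$ has no poles and tends to $0$ at infinity, so it vanishes on $X$. Thus $V$ is parallel to $\nabla g$ on the arcs. The real function $\langle pV,\nabla g\rangle$ behaves like $c_jp(a_j)^2|\nabla g(a_j)|^2/t$ at $a_j\in X$. As in (a), it has a zero on each arc, and at that point $pV=0$. Since $pV=O(|z|^{-1})$, both components of $pV$ vanish identically by $(*)$. This is absurd, since $pV$ has a pole at $a_1$.
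\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
By the divergence theorem,
\begin{equation}\label{flux}
\int_{\p G}f\nu\,d\sigma=\int_{\p\tG}f\nu\,d\sigma\qquad\text{for all }f\in\R_{3d-2}[x].
\end{equation}
On $\p G$ we have $\nu\,d\sigma=\nabla g\,d\tau$ with $d\tau=d\sigma/\p_\nu g$. Take $f=h\tilde g$ with $h\in\R_{2d-2}[x]$. The right side of \eqref{flux} vanishes, so Lemma~\ref{signs}(b) with $p=\tilde g$ shows that $\tilde g=0$ on $\p G$. Likewise $g=0$ on $\p\tG$.

Let $e=\gcd(g,\tilde g)$. The coprime polynomials $g/e$ and $\tilde g/e$ have finitely many common zeros, so $e$ vanishes on both boundaries. As $e$ divides $g$ and $\tilde g$, both boundaries are unions of ovals of $e$. Hence
\[
\nu\,d\sigma|_{\p G}-\nu\,d\sigma|_{\p\tG}=\nabla e\,d\tau',
\]
where $\tau'$ is a constant multiple of $d\sigma/|\nabla e|$ on each oval. By \eqref{flux} and Lemma~\ref{signs}(b), applied to $e$ with $p=1$, we get $\tau'=0$. So the compactly supported function $\chi_G-\chi_{\tG}$ has zero distributional gradient, and it vanishes almost everywhere. The open sets $G$ and $\tG$ then have the same closure, and therefore coincide.
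\end{proof}

\subsection{Stability estimates}

\begin{proposition}\label{moments}
For all $G,\tG\in\mathcal A$ we have $\dH(\p G,\p\tG)^3\le C\,\mathbf m(G,\tG)$.
\end{proposition}

\begin{proof}
Otherwise there are $G_n,\tG_n\in\mathcal A$ with $0<t_n=\dH(\p G_n,\p\tG_n)\le 2R$ and $\mathbf m(G_n,\tG_n)=o(t_n^3)$. Let $g_n$, $b_n$ and $\nu_n$ be the polynomial, the signed distance and the normal of $G_n$. Exchanging the two domains when necessary, we may assume that $t_n=|b_n(x_n)|$ for some $x_n\in\p\tG_n$.

\emph{The two sequences have the same limit.} Along a subsequence, $g_n\to g$ and, by the Arzel\`a--Ascoli theorem, $b_n\to b$ locally uniformly. Since $b_n(x)\ge|x|-R$ and $\min b_n\le-r$, the open set $G=\{b<0\}$ is nonempty and lies in $B_R$. The zeros of $b$ are the limits $y$ of points $y_n\in\p G_n$, so they satisfy $g(y)=0$ and $|\nabla g(y)|\ge\kappa$. Any limit point $v$ of $\nu_n(y_n)$ is parallel to $\nabla g(y)$, and Lemma~\ref{geom}(ii) gives $b(y+sv)=s$ for $|s|\le r$. It follows that $\p G=\{b=0\}$, that $G\in\mathcal A$, and that $\nu_n(y_n)\to\nu(y)$. Also $\chi_{G_n}\to\chi_G$ off $\p G$.

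A further subsequence of $\tG_n$ converges in the same way to some $\tG\in\mathcal A$. Then $\mathbf m(G,\tG)=0$, so $\tG=G$ by Theorem~\ref{unique}. Hence the symmetric differences $U_n=G_n\triangle\tG_n$ and the points $x_n$ accumulate only on $\p G$. That is, $\sup_{U_n}|b_n|\to0$ and $t_n\to0$.

\emph{One polynomial measures the difference.} By Lemma~\ref{signs}(a), the origin is not in the compact convex hull of the vectors $(y^\alpha\p_\nu g(y))_{|\alpha|\le d-2}$, $y\in\p G$. A separating hyperplane gives $h\in\R_{d-2}[x]$ with $h\,\p_\nu g\ge3$ on $\p G$. For large $n$ we then have $h\,\p_{\nu_n}g_n\ge2$ on $\p G_n$. If $x\in B_R$ and $y$ is a point of $\p G_n$ nearest to $x$, Taylor's formula gives
\[
(hg_n)(x)=b_n(x)\,(h\,\p_{\nu_n}g_n)(y)+O(b_n(x)^2),
\]
uniformly in $n$. So $(\chi_{\tG_n}-\chi_{G_n})\,hg_n\ge|b_n|$ on $U_n$ for large $n$. The polynomials $hg_n$ have bounded coefficients and degree at most $2d-2\le3d-3$. Therefore
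\begin{equation}\label{markov}
\int_{U_n}|b_n|\,dx\le\int_{\tG_n}hg_n\,dx-\int_{G_n}hg_n\,dx=o(t_n^3).
\end{equation}

On the disk $B_{t_n/2}(x_n)$ the function $b_n$ has one sign, and $|b_n|\ge t_n/2$. For large $n$, Lemma~\ref{geom}(ii) shows that this disk contains two disks of radius $t_n/4$, one inside $\tG_n$ and one outside. One of the two lies in $U_n$. So $\int_{U_n}|b_n|\,dx\ge\pi t_n^3/32$, which contradicts \eqref{markov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in general]
Let $|\gamma|\le3d-3$. Write $x_1x^\gamma=uv$, where $u$ and $v$ are monomials with $1\le\deg u\le d-1$ and $\deg v\le2d-1$. Then
\[
(\gamma_1+1)\int_Gx^\gamma\,dx=\int_{\p G}uv\,\p_\nu x_1\,d\sigma=\int_{\p G}u\,\p_\nu(x_1v)\,d\sigma-\int_{\p G}x_1u\,\p_\nu v\,d\sigma ,
\]
and the same holds for $\tG$. Apply Proposition~\ref{transfer} with $\theta=3\eta$ to $(p,q)=(u,x_1v)$ and to $(p,q)=(x_1u,v)$. In both cases $S\le C$ by Lemma~\ref{geom}(i), so $\mathbf m(G,\tG)\le C\varepsilon^{3\eta}$. Proposition~\ref{moments} now gives \eqref{stab}.
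\end{proof}

\end{document}
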